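\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\mathbb T}
\newcommand{\np}{\nabla^\varphi}
\newcommand{\cn}{\overline\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
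\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\tW}{\widetilde W}
\newcommand{\tpsi}{\widetilde\psi}

\begin{document}
\title{\textbf{A Short Proof of Well-posedness and the Incompressible Limit for Current-Vortex Sheets with Surface Tension in Compressible Ideal MHD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Current-vortex sheets are interfaces between two plasmas across which the tangential velocity and magnetic field jump. J.~Zhang proved that with surface tension they are locally well-posed in the anisotropic space $H^8_*$, without loss of regularity and uniformly in the Mach number. We give a shorter proof. One linear estimate yields all tangential bounds and uniqueness. Its multiplier comes from factoring a sum of two cubes, and it removes the boundary term caused by the velocity jump in each phase separately. Existence follows from a time-delay scheme that needs only the classical linear theory with smooth coefficients in a fixed domain.
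\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A compressible, inviscid and perfectly conducting fluid with velocity $v$, magnetic field $b$, density $\rho$, pressure $p$ and entropy $S$ obeys
\begin{equation}\label{mhd}
\begin{gathered}
\rho D_tv=b\cdot\nabla b-\nabla q,\qquad D_t\rho+\rho\nabla\cdot v=0,\qquad D_tS=0,\\
D_tb=b\cdot\nabla v-b\,\nabla\cdot v,\qquad\nabla\cdot b=0,
\end{gathered}
\end{equation}
where $D_t=\p_t+v\cdot\nabla$ and $q=p+\frac12|b|^2$.

\subsection{Mathematical formulation of current-vortex sheets}
Two such fluids fill $\T^2\times(-H,H)$, $H>10$, above and below a graph $x_3=\psi(t,x')$. They slide along the graph and the walls, and their magnetic fields are tangent to both. Writing $\cn=(\p_1,\p_2)$, the total pressure has the jump
\[
\jump q:=q^+-q^-=\sigma\cH(\psi),\qquad \cH(\psi)=\cn\cdot\frac{\cn\psi}{\sqrt{1+|\cn\psi|^2}},\qquad\sigma>0 .
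\]
The equation of state is $\rho=\rho(\eps^2p,S)$, where $\eps\in(0,1]$ is the Mach number. We assume that the initial values of $(\eps^2p,S)$ lie in a fixed compact set, near which $\rho$ is $C^9$ and both $\rho$ and $\fa:=\p_1\rho/\rho$ are positive. Put $\cF_p=\eps^2\fa$.

\subsection{Reformulation in flattened domains}
Fix $\chi\in C_c^\infty(-H,H)$ with $\chi=1$ on $(-1,1)$ and $|\chi'|\le\frac14$. Set
\[
\vp=x_3+\chi(x_3)\psi,\qquad J=\p_3\vp,\qquad N=(-\cn\vp,1).
\]
Then $J\ge\frac12$ while $|\psi|\le2$. The map $x\mapsto(x',\vp)$ pulls the problem back to $\Om^\pm=\T^2\times\{0<\pm x_3<H\}$, with interface $\Sigma=\{x_3=0\}$ and walls $\Sigma^\pm=\{x_3=\pm H\}$. The physical derivatives become the commuting fields $\p_3^\vp=J^{-1}\p_3$ and $\p_i^\vp=\p_i-(\p_i\vp)\p_3^\vp$, $i=t,1,2$. With $D=\p_t^\vp+v\cdot\np$ and $B=b\cdot\np$, the problem is
\begin{equation}\label{sys}
\begin{cases}
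\rho Dv-Bb+\np q=0,\qquad \cF_pDp+\np\cdot v=0&\text{in }\Om^\pm,\\
Db-Bv+b\,\np\cdot v=0,\qquad \np\cdot b=0,\qquad DS=0&\text{in }\Om^\pm,\\
\jump q=\sigma\cH(\psi),\qquad \p_t\psi=v^\pm\cdot N,\qquad b^\pm\cdot N=0&\text{on }\Sigma,\\
v_3=b_3=0&\text{on }\Sigma^\pm.
\end{cases}
\end{equation}
Time derivatives at $t=0$ are computed from these equations. The data are \emph{compatible to order $7$} if at $t=0$ and for $0\le j\le7$,
\begin{equation}\label{comp}
\jump{\p_t^jq}=\sigma\p_t^j\cH(\psi),\quad \p_t^{j+1}\psi=\p_t^j(v^\pm\cdot N)\ \text{ on }\Sigma,\qquad \p_t^jv_3=0\ \text{ on }\Sigma^\pm .
\end{equation}

\subsection{History and background}
Ideal MHD with a tangential magnetic field loses normal derivatives at the boundary. It is therefore studied in the anisotropic spaces of Chen \cite{Chen}; see \cite{YM,Secchi95} for a fixed wall and \cite{WZ,Secchi24} for the low Mach number limit there. Without surface tension, compressible current-vortex sheets were constructed by Nash--Moser iteration under stability conditions \cite{CW,Tra}. With surface tension, Stevens \cite{Stevens} treated compressible vortex sheets without a magnetic field, and Trakhinin and Wang \cite{TW} treated one-phase MHD. The theorems below are due to Zhang \cite{Z1} and are used in his sequel \cite{Z2}. We know of no other proof of them.

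Several of our ingredients are borrowed.
\begin{itemize}
\item The energy, and the vorticity identity of Section \ref{s:normal} that explains its weights, come from \cite{WZ,Z1}. So does the use of the ellipticity of $\cH$ to gain half a derivative on $\psi$.
\item The good unknown is Alinhac's \cite{Al}.
\item Closing the linear estimate at the level of first derivatives, and converting boundary terms into volume integrals, follow \cite{TW}.
\item The separate treatment of characteristic and noncharacteristic components is that of \cite{Chen,YM,Secchi95}.
\item Existence by a time delay is Tonelli's method for differential equations, and Appendix \ref{a:smooth} adapts the usual Jackson and Bernstein inequalities.
\end{itemize}
Our contribution is the multiplier of Proposition \ref{p:lin} and the construction in Section \ref{s:exist}. No result of \cite{Z1} is used.

\subsection{Main results}
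\subsubsection{Anisotropic Sobolev spaces}
Let $\omega=x_3(H^2-x_3^2)$. A \emph{word} $\p^\alpha$ is a product of the normal letter $\p_3$ and the tangential letters
\[
Z_0=\p_0=\p_t,\qquad Z_1=\p_1,\qquad Z_2=\p_2,\qquad Z_3=\omega\p_3 .
\]
Its \emph{length} $|\alpha|$ counts each letter once, and its \emph{weight} $\wt\alpha$ counts $\p_3$ twice. The number of letters $\p_t$ is $\alpha_0$, and a word without $\p_3$ is written $Z^\alpha$. Reordering a word produces only shorter words with no more letters $\p_3$.

We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Om^\pm)$ and $H^s(\Sigma)$, and
\[
\|f\|_{m,*}=\sum_{\wt\alpha\le m}\|\p^\alpha f\|_0,\qquad |f|_{s,*}=\sum_{k\le s}|\p_t^kf|_{s-k}.
\]
The norm of $H_*^m$ is the first sum restricted to $\alpha_0=0$. The energy of \cite{Z1} is
\[
E=\sum_{l=0}^4\bigg(\sum_{\pm}\sum_{|\alpha|=2l}\sum_{k=0}^{4-l}\Big\|\eps^{2l}Z^\alpha\p_t^k\big(v,b,S,\cF_p^{(k+\alpha_0-l-3)_+/2}p\big)^\pm\Big\|_{4-k-l}^2+\sum_{k=0}^{4+l}\big|\sqrt\sigma\eps^{2l}\p_t^k\psi\big|_{5+l-k}^2\bigg),
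\]
with the undifferentiated term $\|p\|_0$ replaced by $\|\cF_p^{1/2}p\|_0$. The theorems also hold without this replacement.

\subsubsection{Main result 1: Well-posedness and uniform estimates in Mach number}
\begin{thm}\label{t:main}
Fix $\sigma>0$. Let $(v_0,b_0,\rho_0,S_0)^\pm\in H_*^8(\Om^\pm)$ and $\psi_0\in H^{9.5}(\Sigma)$ be compatible to order $7$. Assume that $\nabla^{\vp_0}\cdot b_0=0$, that $b_0\cdot N_0=0$ on $\Sigma\cup\Sigma^\pm$, that $|\psi_0|\le1$, and that $E(0)\le M$. Then \eqref{sys} has a unique solution with bounded $E$ on an interval $[0,T]$, where $T>0$ depends on $M$ and $\sigma$ but not on $\eps$. It satisfies $|\psi|\le2$ and
\[
\sup_{[0,T]}E\le P(E(0)),\qquad \sum_{l=0}^4\sum_{k=0}^{3+l}\big|\sigma\eps^{2l}\p_t^k\psi(t)\big|_{5.5+l-k}^2\le P(E(t)),
\]
where $P$ is a polynomial with coefficients depending on $\sigma$ but not on $\eps$.
\end{thm}

\begin{rmk}
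We read two conventions of \cite{Z1} in the way they are used there. The formula for $\omega$ in that paper has a double zero, but its footnote asks for a weight comparable to the distance to the boundary, and we follow the footnote. That paper writes $\rho\in C^8$ but differentiates $\cF_p$ eight times, so we write $C^9$. Its hypothesis that the velocity jump is nonzero is not needed. The two-dimensional case follows by taking data independent of $x_2$ with $v_2=b_2=0$ and using uniqueness.
\end{rmk}

\subsubsection{Main result 2: The incompressible limit}
\begin{thm}\label{t:limit}
Let a family of data satisfy the hypotheses of Theorem \ref{t:main} with the same $M$, and let $(\psi_0,v_0,b_0,S_0)$ converge in $H^{5.5}\times(H^4)^3$ as $\eps\to0$. Along a subsequence, $(\psi,v,b,S)$ converges weakly-$*$ in $L^\infty(0,T;H^{5.5}\times(H^4)^3)$ and strongly in $C([0,T];H^{5.5-s}\times(H^{4-s})^3)$ for every $s>0$. The limit has the limiting data and solves the incompressible problem, that is, \eqref{sys} with $\cF_p=0$ and $\rho=\rho(0,S)$.
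\end{thm}

\noindent\textbf{List of notations.} Repeated indices are summed, with $a\in\{1,2\}$, $i,j\in\{0,1,2\}$ and $\nu\in\{0,1,2,3\}$. We write $\bar v=(v_1,v_2)$, and $\nabla$ and $\dv$ are the flat operators. Signs $\pm$ are dropped when possible. Functions on $\Sigma$ are regarded as functions on $\Om^\pm$ independent of $x_3$. The operator $\Pi_n$ projects onto horizontal Fourier modes $|k|\le n$, and $P$ may change from line to line.

\section{Strategy of the proof}
\subsection{Analysis of the free interface}
Let $Q$ and $\zeta$ be derivatives of $q$ and $\psi$. The corresponding normal velocity is essentially $(\p_t+Y^\pm\cdot\cn)\zeta$, with $Y^\pm=\bar v^\pm|_\Sigma$. Since $Y^+\ne Y^-$, the energy fluxes of the two phases do not combine into a term containing only $\jump Q$. For spatial derivatives the remainder is bounded by $|Q|_{1/2}|\zeta|_{5/2}$, which surface tension controls. For pure time derivatives this fails, and \cite{Z1} treats them by a long separate computation.

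We change the energy instead. Let $s$ and $y$ be the symbols of $\p_t$ and $Y\cdot\cn$. Then
\begin{equation}\label{cubes}
(s^2-sy+y^2)(s+y)=s^3+y^3 ,
\end{equation}
and the first factor is positive. If it is used as the quadratic form of the energy, the flux becomes $\int\p_tQ\,\p_t^2\zeta$, which does not involve $Y$, plus a purely spatial remainder. This works in each phase separately, and it makes time derivatives no harder than the others.

We also use variables in which the singular operator has constant coefficients. No cancellation between boundary and interior commutators is then needed.

\subsection{Construction of solutions}
After \eqref{cubes}, the jump condition is tested only against constant-coefficient derivatives of $\psi$. We may therefore project it onto finitely many Fourier modes. Adding a small mass turns it into an ordinary differential equation. A time delay then makes the problem linear and decouples the phases, so smooth solutions exist step by step. To start the scheme, we smooth the Taylor coefficients of the data and obtain a smooth past whose error is a small force. This replaces the Galerkin and Picard arguments of \cite{Z1} and its construction of approximate compatible data.

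\section{Uniform estimates of the nonlinear approximate system}
Extend $\rho$ and $\fa$ from a neighbourhood of the compact set above to functions on $\mathbb R^2$ that are bounded in $C^8$ and bounded below by a positive constant. Only these bounds are used in this section.

Put $r=\eps q$ and $U=(r,v,b,S)$. The evolution equations in \eqref{sys} are equivalent to $\cX U+\eps^{-1}\cL^\vp U=0$, where
\[
\cX=\sM_0(U)D-\sM_1B,\qquad \cL^\vp U=(\np\cdot v,\np r,0,0),
\]
and the symmetric matrices $\sM_0,\sM_1$ are given by
\[
\sM_0V\cdot V=\fa(V_r-\eps b\cdot V_b)^2+\rho|V_v|^2+|V_b|^2+V_S^2,\qquad \sM_1V=(0,V_b,V_v,0).
\]
Let $\sP v=(J\bar v,v\cdot N)$, and set
\[
u=\sP v,\qquad\fb=\sP b,\qquad W=\Gamma U=(r,u,\fb,S).
\]
The matrix $\Gamma$ is affine in $\nabla\vp$. We have $J\np\cdot v=\dv u$, and hence
\begin{equation}\label{piola}
J\Gamma^{-\top}\cL^\vp U=\cL W:=(\dv u,\nabla r,0,0).
\end{equation}
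Also $D=\p_t+w\cdot\nabla$ with $w=J^{-1}(u-\p_t\vp\,e_3)$, and $B=J^{-1}\fb\cdot\nabla$.

The approximate system, with $\Pi=\Pi_n$ and $0<\mu\le1/n$, is
\begin{equation}\label{app}
\begin{cases}
\cX U+\eps^{-1}\cL^\vp U=f&\text{in }\Om^\pm,\\
u_3=\p_t\vp,\qquad\fb_3=0&\text{on }\p\Om^\pm,\\
\psi=\Pi\psi,\qquad \mu\p_t^2\psi+\Pi\big(\jump q-\sigma\cH(\psi)\big)=g&\text{on }\Sigma.
\end{cases}
\end{equation}
By the second line, the coefficients of $\p_3$ in $D$ and $B$ vanish on the boundary.

For integers $0\le k\le s\le2k$ define
\[
[h]_{k,s}=\sum_{\wt\alpha+s\le8}\eps^{2(|\alpha|+k-4)_+}\|\p^\alpha h\|_0,\qquad
\cE=\sum_\pm[U^\pm]_{0,0}+[(\psi,\cn\psi)]_{0,0}+\sqrt\mu\,[\p_t\psi]_{0,0}.
\]

\begin{prop}\label{p:unif}
For every $M\ge1$ there are $R=P(M)$ and $T>0$, independent of $\eps,n,\mu$, and $\eta=\eta(M,\eps)>0$, with the following property. Let $(U,\psi)$ be a smooth solution of \eqref{app} on $[0,T']$, $T'\le T$. Assume that $\cE(0)\le M$, $|\psi(0)|\le\frac32$, $\cE\le R$ on $[0,T']$, and
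\begin{equation}\label{small}
\mu+\sup_t\|f\|_{7,*}+\int_0^{T'}\|f\|_{8,*}\,dt+\mu^{-1/2}\sup_t|g|_{8,*}\le\eta .
\end{equation}
Then $\cE\le R/2$ and $|\psi|\le\frac74$ on $[0,T']$.
\end{prop}

The proof occupies this section. The forces enter only through the norms in \eqref{small}, multiplied by constants depending on $\eps$ and $R$. We take $\eta$ so small that they contribute at most $1$, and we do not display them.

A quantity is \emph{controlled} if it is bounded by $P(\cE(t))$ at each time $t$. We write $O(1)$ for a bound $P(M)$ that does not involve $R$. We take $T$ so small that $T\,P(R)\le1$ for the finitely many polynomials that occur. This gives the bound on $|\psi|$ and the following rule:
\begin{equation}\label{rule}
\text{if $\|h\|_0$ and $\|\p_th\|_0$ are controlled, then $\|h\|_0=O(1)$.}
\end{equation}
In particular all words of length at most $3$ in $(U,\psi,\cn\psi)$ are $O(1)$ in $L^2$. It suffices to show $\cE=O(1)$ and then to choose $R$ twice as large as this bound.

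\subsection{Products and commutators}
Say that $h$ has \emph{type} $(k,s)$ if $[h]_{k,s}$ is controlled. Thus $\p^\beta(U,\nabla\vp)$ has type $(|\beta|,\wt\beta)$. So does $\p^\beta\p_t\vp$ when $\beta$ contains a spatial letter, while $\p_t^k\vp$ has type $(k,k)$. Note that multiplication by $\eps^2$ turns type $(2,2)$ into type $(1,2)$.

\begin{lem}\label{l:prod}
Let $0\le l\le4$, and let $h_1,h_2,\dots$ have types $(k_m,s_m)$ with
\[
k_m\le4+l,\qquad s_m\le8,\qquad\sum k_m\le6+l,\qquad\sum s_m\le11.
\]
Then $\eps^{2l}\|\prod h_m\|_0$ is controlled.
\end{lem}
\begin{proof}
Factors with $k_m\le2$ are controlled in $H^2\subset L^\infty$ without any power of $\eps$. At most three factors remain, and the case of one is trivial. If two or three remain and all have $s_m\le6$, put each in $H^1\subset L^6$. This costs the power $\eps^{2\sum(k_m-3)}\ge\eps^{2l}$. Otherwise two remain, with $s_1\ge7$, so $k_1\ge4$ and $s_2\le4$. Put $h_1$ in $L^2$ and $h_2$ in $H^2$, at the cost $\eps^{2(k_1-4)+2(k_2-2)}\ge\eps^{2l}$.
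\end{proof}

By the chain rule, multiplication by a smooth function of $(U,\nabla\vp)$ therefore preserves types.

\begin{lem}\label{l:comm}
Let $X=G_0D+G_1B$, where $G_0,G_1$ are smooth functions of $(U,\nabla\vp)$. Let $h$ have type $(k,s)$ with $k\le1$, and let $|\alpha|+k\le4+l$ and $\wt\alpha+s\le8$. Then $\eps^{2l}\|[\p^\alpha,X]h\|_0$ is controlled, except when $\p^\alpha=\p_t^{4+l}$. In that case the same holds for $[\p^\alpha,X]h+G_0\,\p_t^{5+l}\vp\,\p_3^\vp h$. Consequently $X$ maps type $(k,k)$ to type $(k+1,k+1)$ for $k=0,1$.
\end{lem}
\begin{proof}
Write $X=X^\nu\p_\nu$ and expand the commutator. Each monomial contains at most one factor coming from $\p_t\vp$. Its total length is therefore at most $6+l$, and its total weight is at most $11$.

The hypotheses of Lemma \ref{l:prod} can fail in only two ways. The first is a factor $\p_t^{5+l}\vp$, which is the stated exception. The second is a factor of weight $9$ on $h$, which occurs only in $(ZX^3)\p^{\alpha'}\p_3h$ with $Z$ a single tangential letter, or in $X^3[\p^\alpha,\p_3]h$. Both $X^3$ and $ZX^3$ vanish on the boundary and have controlled $\p_3$-derivatives in $L^\infty$. They are thus $O(|\omega|)$, and this turns one letter $\p_3$ into $Z_3$.

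For the last claim, write $\p^\alpha Xh=X\p^\alpha h+[\p^\alpha,X]h$.
\end{proof}

\begin{lem}\label{l:press}
The functions $\nabla q$ and $\eps^{-1}\np\cdot v$ have type $(1,1)$. For $k=1,2,3$,
\[
\|\p_t^kq\|_0\le C\big(1+\|\nabla\p_t^kq\|_0\big),
\]
where the norms include both phases and $C$ is controlled and $O(1)$.
\end{lem}
\begin{proof}
The first claim follows from the equation and Lemma \ref{l:comm}. For the second, the boundary conditions give $\sum_\pm\int\dv u=0$. The continuity equation then gives
\[
\sum_\pm\int J\fa\,\p_tq=\sum_\pm\int J\fa\,(b\cdot Db-w\cdot\nabla q).
\]
Differentiate this $k-1$ times in $t$. By induction on $k$, the quantity $\sum_\pm\int J\fa\,\p_t^kq$ is bounded in terms of words of length at most $3$. Since $\cH(\psi)$ has mean zero, $|\int_\Sigma\jump{\p_t^kq}|\lesssim1$. These two relations and Poincar\'e's inequality in each phase bound both mean values of $\p_t^kq$.
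\end{proof}

\subsection{The linear estimate}
We first record an elliptic estimate. Let $\Pi$ be $\Pi_n$ or the identity, and let $\sA\in H^{7/2}(\Sigma)$ be a symmetric positive definite matrix. If $\zeta=\Pi\zeta\in H^2$, then
\begin{equation}\label{ell}
|\zeta|_{5/2}\lesssim|\Pi\cn\cdot(\sA\cn\zeta)|_{1/2}+|\zeta|_2 .
\end{equation}
For smooth $\zeta$, pair $\Pi\cn\cdot(\sA\cn\zeta)$ with $\Lambda^3\zeta$, where $\Lambda=(1-\overline\Delta)^{1/2}$, and use the standard bound for $[\Lambda^{3/2},\sA]:H^{1/2}\to L^2$. Mollification gives the general case.

Consider the following problem for $W=(\eps Q,u,W')$ in $\Om^\pm$ and $\zeta=\Pi\zeta$ on $\Sigma$:
\begin{equation}\label{lin}
\begin{cases}
\cA^\nu\p_\nu W+\eps^{-1}\cL W=F&\text{in }\Om^\pm,\\
u_3^\pm=\p_t\zeta+Y^\pm\cdot\cn\zeta+m^\pm\zeta&\text{on }\Sigma,\\
u_3=0&\text{on }\Sigma^\pm,\\
\Pi\big(\jump Q+\kappa\zeta+\mu\p_t^2\zeta-\sigma\cn\cdot(\sA\cn\zeta+G)\big)=g&\text{on }\Sigma.
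\end{cases}
\end{equation}
Either $\Pi=\Pi_n$ and $0<\mu\le1/n$, or $\Pi=I$ and $\mu=g=0$. The matrices $\cA^\nu$ and $\sA$ are symmetric, and $\cA^0$ and $\sA$ are positive definite. Put $\mathcal C=(\cA^0,\cA^1,\cA^2,\cA^3/\omega)$ and assume
\begin{align*}
\|(\mathcal C,(\cA^0)^{-1},\sA^{-1})\|_{L^\infty}+|(Y,\sA)|_{5/2,*}+|(m,\kappa)|_{3/2,*}&\le K_0,\\
K_0+\textstyle\sum_\nu\|Z_\nu\mathcal C\|_{L^\infty}+|(Y,\sA)|_{7/2,*}+|(m,\kappa)|_{5/2,*}&\le K_1.
\end{align*}
Let $\lambda(t)$ be any function such that, with norms including both phases,
\[
\|(W,F)\|_0+|\zeta|_1+|G|_{1,*}\le\lambda,\qquad\|Q\|_0\le K_0\|\nabla Q\|_0+\lambda.
\]
With $\p=(\p_t,\p_1,\p_2)$, set
\[
\cN=\lambda+\|W\|_{1,*}+|\cn\p\zeta|_0+\sqrt\mu\,|\p_t\p\zeta|_0,\qquad
\Theta=\|F\|_{1,*}+|G|_{2,*}+\mu^{-1/2}|g|_{1,*},
\]
the last term being absent when $\mu=0$.

\begin{prop}\label{p:lin}
If $W\in H^3$ and $\zeta\in H^5$ in space-time, then $|\p_t\zeta|_0\le P(K_0)\,\cN$ and
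\[
\cN(t)^2\le P(K_0)\big(\cN(0)^2+\lambda(t)^2\big)+P(K_1)\int_0^t\cN(\cN+\Theta),
\]
uniformly in $\eps,n,\mu$.
\end{prop}
\begin{proof}
Write $I\simeq I'$ if $I-I'=\ddt I_0+I_1$ with
\[
|I_0|\le P(K_0)\lambda^{1/4}\cN^{7/4},\qquad|I_1|\le P(K_1)\,\cN(\cN+\Theta).
\]

\emph{Step 1: Bounds at a fixed time.} The interior equation gives
\[
\|Q\|_1+\eps^{-1}\|\dv u\|_0+\|\p_3u_3\|_0\le P(K_0)\,\cN .
\]
Hence $|u_3|_0^2\lesssim\|u_3\|_0(\|u_3\|_0+\|\p_3u_3\|_0)\lesssim\lambda\cN$. The kinematic condition and interpolation now give
\begin{equation}\label{zeta}
|\p\zeta|_0^2\le P(K_0)\lambda\cN,\qquad|\p\zeta|_{1/2}\le P(K_0)\lambda^{1/4}\cN^{3/4}.
\end{equation}
Since $\mu|\p_t^2\zeta|_{1/2}\lesssim\sqrt{\mu n}\,\cN$, the jump condition and \eqref{ell} give
\begin{equation}\label{half}
|\zeta|_{5/2}\le P(K_1)(\cN+\Theta).
\end{equation}

\emph{Step 2: The energy of one phase.} For $\xi=(\xi_0,\xi')$, define a symmetric matrix $c^{ij}(t,x')$ by
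\[
c^{ij}\xi_i\xi_j=\xi_0^2-\xi_0(Y\cdot\xi')+(Y\cdot\xi')^2+|\xi'|^2\ge\tfrac12|\xi|^2,
\]
and put
\[
e=\frac12\int_{\Om^\pm}c^{ij}\cA^0\p_iW\cdot\p_jW+\cA^0Z_3W\cdot Z_3W .
\]
Apply $\p_i$ to the equation and multiply by $c^{ij}\p_jW$. Since $c^{ij}$ is symmetric, the singular terms add up to $c^{ij}\dv(\p_jQ\,\p_iu)$. Next apply $Z_3$ and multiply by $Z_3W$. This produces no boundary term, and the singular commutator contributes $\omega'(\p_3u_3\,Z_3Q+\p_3Q\,Z_3u_3)$, which Step 1 bounds. Therefore
\[
\ddt e\simeq\pm\int_\Sigma c^{ij}\p_jQ\,\p_iu_3+\int_{\Om^\pm}\p_jQ\,\nabla c^{ij}\cdot\p_iu .
\]
In the last integral only $j=0$ needs attention, because $\p_tQ$ is not bounded without a factor $\eps$. We have $\nabla c^{00}=0$, and with $k^a=\nabla c^{a0}$,
\[
\p_tQ\,k^a\cdot\p_au=\p_t(Qk^a\cdot\p_au)-\p_a(Qk^a\cdot\p_tu)+\p_a(Qk^a)\cdot\p_tu-Q\,\p_tk^a\cdot\p_au .
\]
The last two terms have integral $O(\cN^2)$. Also $\int Qk^a\cdot\p_au=-\int u\cdot\p_a(Qk^a)$ is at most $P(K_0)\lambda\cN$, since $Q$ and $\cn k^a$ lie in $L^4$. So the interior integral is $\simeq0$.

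\emph{Step 3: The flux of one phase.} Integration by parts on $\Sigma$ gives
\[
\int_\Sigma c^{ij}\p_jQ\,\p_iu_3-\int_\Sigma\p_iQ\,\p_i\p_t\zeta=\ddt\int_\Sigma Q\,(c^{i0}\p_iu_3-\p_t^2\zeta)-\int_\Sigma Q\,\mathcal P\zeta,
\]
where
\[
\mathcal P=\p_j\,c^{ij}\p_i\,(\p_t+Y\cdot\cn+m)-(\p_t^2+\overline\Delta)\p_t .
\]
The term $\p_t^2\zeta$ cancels in $c^{i0}\p_iu_3-\p_t^2\zeta$. This function is therefore bounded in $H^{-1/2}$ by $P(K_0)(|\p\zeta|_{1/2}+|\zeta|_1)$, and the first term on the right is $\simeq0$ by \eqref{zeta}.

By \eqref{cubes}, the principal symbol of $\mathcal P$ is $(Y\cdot\xi')^3+|\xi'|^2\,Y\cdot\xi'$, which does not contain $\xi_0$. The third-order terms thus contribute at most $P(K_1)|Q|_{1/2}|\zeta|_{5/2}$, which \eqref{half} bounds.

The lower-order terms of $\mathcal P\zeta$ are $O(\cN)$ in $L^2$, except for $m'\p_t^2\zeta$ with $m'=m-\frac12\cn\cdot Y$. There we may replace $\p_t^2\zeta$ by $\p_tu_3$, with an error $O(\cN)$ in $L^2$. The divergence theorem gives
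\[
\mp\int_\Sigma m'Q\,\p_tu_3=\ddt\int_{\Om^\pm}m'Q\dv u+\int_{\Om^\pm}\nabla(m'Q)\cdot\p_tu-\p_t(m'Q)\dv u\simeq0,
\]
because $\eps Q$ is a component of $W$ and $\|\dv u\|_0\lesssim\eps\cN$. Adding the two phases, we obtain
\[
\ddt(e^++e^-)\simeq\int_\Sigma\p_i\jump Q\,\p_t\p_i\zeta .
\]

\emph{Step 4: The jump condition.} The function $\p_t\p_i\zeta$ is in the range of $\Pi$, so we may insert the last line of \eqref{lin}. Integrating by parts in $t$, we find
\begin{align*}
\int_\Sigma\p_i(\kappa\zeta)\,\p_t\p_i\zeta&=\ddt\int_\Sigma\Big(\frac\kappa2|\p\zeta|^2+\zeta\,\p_i\kappa\,\p_i\zeta\Big)+O(\cN^2)\simeq0,\\
\int_\Sigma\p_i(\sA\cn\zeta+G)\cdot\cn\p_t\p_i\zeta&\simeq\ddt\int_\Sigma\Big(\frac12\sA\cn\p_i\zeta+\p_i\sA\,\cn\zeta+\p_iG\Big)\cdot\cn\p_i\zeta\simeq\frac12\ddt\int_\Sigma\sA\cn\p_i\zeta\cdot\cn\p_i\zeta .
\end{align*}
The first line uses \eqref{zeta}. The term containing $g$ is at most $\Theta\cN$. Hence
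\[
\ddt\Big(e^++e^-+\frac\sigma2\int_\Sigma\sA\cn\p_i\zeta\cdot\cn\p_i\zeta+\frac\mu2|\p_t\p\zeta|_0^2\Big)\simeq0 .
\]
The expression in parentheses, plus $\lambda^2$, is comparable to $\cN^2$ with constants $P(K_0)$. Integrate in time and apply Young's inequality to $\lambda^{1/4}\cN^{7/4}$.
\end{proof}

\subsection{Tangential estimates}\label{s:tan}
\begin{prop}\label{p:tan}
If $0\le l\le4$ and $|\gamma|=4+l$, then $\eps^{2l}Z^\gamma(U,\psi,\cn\psi,\sqrt\mu\,\p_t\psi)$ is $O(1)$ in $L^2$.
\end{prop}
\begin{proof}
We use induction on $l$. Fix a tangential word with $|\alpha|=3+l$. Write $h\equiv h'$ if $\eps^{2l}\|h-h'\|_{1,*}$ is controlled, and put $d=\np\cdot v$.

\emph{Step 1: The unknowns.} Suppose first that $Z^\alpha$ does not contain $Z_3$. Put $\zeta=Z^\alpha\psi$ and $z=\chi\zeta$. Leibniz's rule gives
\[
Z^\alpha W=\Gamma Z^\alpha U+(Z^\alpha\Gamma)U+\varrho,
\]
where $\varrho$ is a sum of products of words in $\nabla\vp$ and $U$, each of length at most $2+l$. Set
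\begin{equation}\label{good}
\dot U=Z^\alpha U-z\,\p_3^\vp U,\qquad\dot W=\Gamma\dot U+\varrho .
\end{equation}
Since $\p_3^\vp v\cdot N=d-\cn\cdot\bar v$, the $u$-component of $Z^\alpha W-\dot W$ is $\big(\p_3(z\bar v),\,zd-\cn\cdot(z\bar v)\big)$. It follows that
\begin{equation}\label{exact}
\cL(Z^\alpha W-\dot W)=\big(\p_3(zd),\nabla(z\,\p_3^\vp r),0,0\big),\qquad
\dot u_3=\p_t\zeta+\bar v\cdot\cn\zeta-(\p_3v\cdot N)\zeta\ \text{ on }\Sigma .
\end{equation}

If instead $Z^\alpha=Z_3^kZ^{\alpha'}$ with $k\ge1$, put $\zeta=z=0$. Let $\dot W$ be $Z^\alpha W$, except that on $u_1,u_2$ we use $(\p_3\circ\omega)^k$ in place of $Z_3^k$. Then \eqref{good} holds with a remainder $\varrho$ of the same kind, because $Z_3$ acts on $\vp$ only through $x_3$ and $\chi$. Since $\p_3Z_3^k=(\p_3\circ\omega)^k\p_3$, the difference $\cL\dot W-Z^\alpha\cL W$ consists of words of length at most $2+l$ in $\dv u$ and $\p_3r$.

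\emph{Step 2: The equation.} The norms $\eps^{2l}|\zeta|_2$ and $\eps^{2l}|\p_t\zeta|_1$ are controlled. So are two derivatives of $U$ in $L^\infty$ and three in $L^2$. In both cases, Lemma \ref{l:press} therefore gives
\[
\eps^{-1}Z^\alpha\cL W\equiv\eps^{-1}\cL\dot W.
\]
Apply Lemma \ref{l:comm} to the words $Z_\nu Z^\alpha$. Its exceptional term is the one removed by the good unknown:
\[
Z^\alpha\cX U\equiv\cX Z^\alpha U-\sM_0\,\p_tz\,\p_3^\vp U\equiv\cX\dot U .
\]
Since $\cX U$ has type $(1,1)$, Lemma \ref{l:prod} gives $[Z^\alpha,J\Gamma^{-\top}]\cX U\equiv0$. The same lemma controls two tangential derivatives of $\eps^{2l}\varrho$, so $\cX(\Gamma^{-1}\varrho)\equiv0$.

Multiply the interior equation of \eqref{app} by $J\Gamma^{-\top}$, use \eqref{piola}, and apply $Z^\alpha$. The relations above give
\[
\cA^\nu\p_\nu\dot W+\eps^{-1}\cL\dot W\equiv0,
\]
where $\cA^\nu\p_\nu$ is the principal part of $J\Gamma^{-\top}\cX\Gamma^{-1}$.

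When $Z^\alpha$ does not contain $Z_3$, we have
\begin{equation}\label{curv}
Z^\alpha\cH(\psi)=\cn\cdot(\sA\cn\zeta+G).
\end{equation}
Here $\sA$ is the Hessian of $\sqrt{1+|\cdot|^2}$ at $\cn\psi$, and $G$ is a sum of products of words in $\cn\psi$, each of length at most $2+l$. By Lemma \ref{l:prod}, $\eps^{2l}|G|_{2,*}$ is controlled. Thus $\eps^{2l}(\dot W,\zeta)$ solves \eqref{lin} with
\[
Y=\bar v,\qquad m=-\p_3v\cdot N,\qquad\kappa=\jump{\p_3q},\qquad Q=\eps^{2l}(Z^\alpha q-z\,\p_3^\vp q).
\]
When $Z^\alpha$ contains $Z_3$, the boundary conditions in \eqref{lin} hold trivially, with $G=g=0$.

\emph{Step 3: The constants.} The constant $K_1$ involves words of length at most $4$, and $K_0$ words of length at most $3$. So $K_1$ and $\Theta$ are controlled, and $K_0=O(1)$. By \eqref{rule}, $\|F\|_0$ and $\eps^{2l}(\|\dot W\|_0+|\zeta|_1+|G|_{1,*})$ are $O(1)$.

It remains to check the condition on $\|Q\|_0$. The term $\eps^{2l}z\,\p_3^\vp q$ is $O(1)$ in $H^1$. For $\eps^{2l}Z^\alpha q$ there are three cases.
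\begin{itemize}
\item If $Z^\alpha$ contains a spatial letter, it is $O(1)$ in $L^2$ by Lemma \ref{l:press} and \eqref{rule}.
\item If $Z^\alpha=\p_t^{3+l}$ with $l\ge1$, it equals $\eps\cdot\eps^{2(l-1)}\p_t^{3+l}r$, which is $O(1)$ by the induction hypothesis.
\item If $Z^\alpha=\p_t^3$, the second part of Lemma \ref{l:press} applies.
\end{itemize}
So we can take $\lambda=O(1)$, and Proposition \ref{p:lin} gives $\cN=O(1)$. Finally $\eps^{2l}\|\varrho\|_{1,*}=O(1)$ by \eqref{rule}, so \eqref{good} gives $\eps^{2l}\|Z^\alpha U\|_{1,*}=O(1)$. The bounds on $\psi$ are part of Proposition \ref{p:lin}.
\end{proof}

\subsection{Vorticity and normal derivatives}\label{s:normal}
Put $\varpi=\np\times v$, $\mathfrak j=\np\times b$ and $\Xi=(\varpi,\mathfrak j,\np\cdot b,\np S)$. In this subsection $\sim$ denotes equality up to terms of type $(1,2)$. By Lemma \ref{l:prod}, these include every product of two first derivatives of $U$ with a coefficient that is smooth in $(U,\nabla\vp)$ and affine in $\p_t\vp$. Differentiating the equations gives
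\[
\rho D\varpi-B\mathfrak j\sim0,\qquad D\mathfrak j-B\varpi\sim b\times\np d,\qquad D(\np\cdot b)\sim0,\qquad D\np S\sim0 .
\]
Following \cite{WZ,Z1}, we use $d=-\eps^2\fa Dp$ and $-\np p=\rho Dv+b\times\mathfrak j$ to write
\[
\np d\sim\eps^2\fa\,(\rho D^2v+b\times D\mathfrak j).
\]
By Lemma \ref{l:comm}, $D^2v$ has type $(2,2)$, so $\eps^2D^2v\sim0$. Therefore
\[
\big(I+\eps^2\fa(|b|^2I-b\otimes b)\big)D\mathfrak j-B\varpi\sim0 .
\]
Thus $\Xi$ solves a symmetric hyperbolic system that involves only $D$ and $B$, with a source of type $(1,2)$. Apply a word of weight at most $6$ and use Lemma \ref{l:comm}. The energy identity has no boundary term, and it gives $[\Xi]_{1,2}=O(1)$.

Since $\np=(\cn,0)+N\p_3^\vp$, the curl and divergence of a vector field determine its $\p_3$-derivative in terms of its horizontal derivatives. The equations express $d$ and $\p_3r$ through $\cX U$. Hence
\begin{equation}\label{normal}
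\p_3U=G(U,\nabla\vp)\,(\Xi,\cn U,\cX U)
\end{equation}
for a smooth matrix $G$.

We show that $\eps^{2l}\p^\gamma U=O(1)$ when $|\gamma|=4+l$ and $\wt\gamma\le8$, by induction on the number of letters $\p_3$. Proposition \ref{p:tan} starts the induction. Shorter words are covered by \eqref{rule}, so we may assume $\p^\gamma=\p^\alpha\p_3$. Apply $\eps^{2l}\p^\alpha$ to \eqref{normal}.
\begin{itemize}
\item The term containing $\p^\alpha\Xi$ is $O(1)$, as just shown.
\item The terms containing $\p^\alpha\cn U$ and $\cX\p^\alpha U$ have fewer letters $\p_3$, and their coefficients are $O(1)$ in $L^\infty$.
\item The commutators of $\p^\alpha$ with $G$ and $\cX$ have controlled time derivatives by Lemmas \ref{l:prod} and \ref{l:comm}, so \eqref{rule} applies. The only exception is $\eps^{2l}\sM_0\,\p_t^{4+l}\vp\,\p_3^\vp U$, which is $O(1)$ by Proposition \ref{p:tan}.
\end{itemize}
Hence $\cE=O(1)$, and Proposition \ref{p:unif} is proved.\qed

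\section{Solutions of the nonlinear approximate system}\label{s:exist}
In this section $\eps$ is fixed, and constants may depend on it. Products are estimated by
\begin{equation}\label{PI}
\|\p^\alpha h\,\p^\beta h'\|_0\lesssim\|h\|_{k,*}\|h'\|_{k',*}\qquad\text{if }\wt\alpha\le k,\quad\wt\beta\le k',\quad\wt\alpha+\wt\beta\le k+k'-5 .
\end{equation}
Indeed, the two factors lie in $H^s$ and $H^{s'}$ for some integers with $s+s'\ge2$. As in Lemma \ref{l:comm}, a coefficient that vanishes on the boundary turns $\p_3$ into $Z_3$.

In the variable $W$, the interior equations of \eqref{sys} read
\begin{equation}\label{Wform}
\cA^\nu(W)\p_\nu W+\eps^{-1}\cL W-\cF(W)=0 .
\end{equation}
Here, with $\cX=X^\nu\p_\nu$,
\[
\cA^\nu=J\Gamma^{-\top}X^\nu\Gamma^{-1},\qquad\cF=-J\Gamma^{-\top}X^\nu(\p_\nu\Gamma^{-1})W.
\]
The coefficients also depend on $\nabla\vp$ and $\p_t\vp$, and $\cF$ is linear in the derivatives $\p_\nu\nabla\vp$. The following statement is proved in Appendix \ref{a:layer}.

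\begin{prop}\label{p:layer}
For data as in Theorem \ref{t:main} and small $\delta=1/n$, there are smooth functions $\tW$ and $\tpsi=\Pi_n\tpsi$ on $|t|\le\delta$ that satisfy all the boundary conditions in \eqref{sys} and have the following properties as $\delta\to0$.
\begin{enumerate}
\item At $t=0$, $(\tW,\tpsi,\cn\tpsi)$ converges to the data in $\|\cdot\|_{8,*}$.
\item The norms $\|\tW\|_{8,*}$ and $|\tpsi|_{9,*}$ are bounded uniformly in $t$ and $\delta$.
\item The residual $\cR$ of $(\tW,\tpsi)$ in \eqref{Wform} satisfies $\sup_t\|\cR\|_{k,*}=o(\delta^{7-k})$ for $k\le8$.
\end{enumerate}
\end{prop}

For each $\delta$ we replace $\rho$ and $\fa$ by smooth functions, so close to them in $C^8$ on bounded sets that the third property persists. Fix a smooth function $\vartheta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then
\begin{equation}\label{force}
\sup_t\|\vartheta(t/\delta)\cR\|_{7,*}+\int_0^\delta\|\vartheta(t/\delta)\cR\|_{8,*}\,dt\longrightarrow0 .
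\end{equation}

\subsection{The delayed problem}
The only existence result we quote is the following; see \cite{Rauch} for the $L^2$ theory and \cite{Gues,Secchi96} for regularity in every $H^k_*$.

\begin{thm}\label{t:classical}
Let $\cA^\nu\p_\nu$ have smooth symmetric coefficients on $[t_0,t_1]\times\overline{\Om^\pm}$, with $\cA^0>0$. Suppose that the boundary matrix has constant rank on each boundary component and that the boundary condition is given by a fixed maximal nonnegative subspace. Then for each smooth source vanishing to infinite order at $t_0$, the homogeneous boundary value problem has a unique smooth solution vanishing to infinite order at $t_0$.
\end{thm}

For $0<\tau<\delta/2$, let $W^\circ(t)$ be $W(t-\tau)$ with $\p_t\vp(t)-\p_t\vp(t-\tau)$ added to its $u_3$-component. We set $(W,\psi)=(\tW,\tpsi)$ for $t\le0$, and for $t>0$ we solve
\begin{equation}\label{delay}
\begin{cases}
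\cA^\nu(W^\circ)\p_\nu W+\eps^{-1}\cL W-\cF(W^\circ)=\cA^0(W^\circ)f_\tau&\text{in }\Om^\pm,\\
u_3=\p_t\vp&\text{on }\p\Om^\pm,\\
\mu\p_t^2\psi(t)+\Pi_n\big(\jump q-\sigma\cH(\psi)\big)(t-\tau)=g_\tau(t)&\text{on }\Sigma.
\end{cases}
\end{equation}
The coefficients use the current $\vp$. The forces $f_\tau,g_\tau$ are $\vartheta(t/\delta)$ times those for which $(\tW,\tpsi)$ solves \eqref{delay}. As $\tau\to0$ they converge in $C^\infty$ to $\vartheta(t/\delta)\cA^0(\tW)^{-1}\cR$ and $\vartheta(t/\delta)\mu\p_t^2\tpsi$.

Suppose that a smooth solution with $\fb_3=0$ on the boundary is known up to time $t_0$. The last equation determines $\psi$ up to $t_0+\tau$, so the first becomes linear with known smooth coefficients as long as $J>0$. We have $\cA^3(W^\circ)=0$ on the boundary. The boundary form is thus $\pm2\eps^{-1}ru_3$, which has rank two, and $\{u_3=0\}$ is maximal nonnegative. Subtract a smooth extension of the known solution that satisfies $u_3=\p_t\vp$. Theorem \ref{t:classical} then continues $W$ smoothly.

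The condition $\fb_3=0$ persists. Indeed, on the boundary the $\fb_3$-component of $(\cA^0)^{-1}$ times the left side of the first equation is
\[
D^\circ\fb_3-B^\circ u_3-b^\circ\cdot D^\circ N+v^\circ\cdot B^\circ N=D^\circ\fb_3-B^\circ(u_3-\p_t\vp).
\]
Here $D^\circ$ and $B^\circ$ are tangent to the boundary. Applied to $\tW$, this identity shows that the $\fb_3$-component of $f_\tau$ vanishes there. Applied to $W$, it then gives $D^\circ\fb_3=0$.

\subsection{A bound independent of the delay}
\begin{lem}\label{l:tame}
Fix $\delta,\mu,R$. On any interval $[0,T']\subset[0,T]$ where $\cE\le R$ and $|\psi|\le2$, the function
\[
\cY(t)=1+\sup_{s\le t}\Big(\|W(s)\|_{10,*}+\sum_{k\le11}|\p_t^k\psi(s)|_0\Big)
\]
is bounded independently of $\tau$.
\end{lem}
\begin{proof}
Spatial derivatives of $\psi$ cost only powers of $n$. The coefficients of \eqref{delay} are therefore bounded in $\|\cdot\|_{8,*}$ and are $O(\cY)$ in $\|\cdot\|_{10,*}$. By \eqref{PI} with $(k,k')=(10,8)$, commutators of words of weight at most $10$ with $\cA^\nu\p_\nu$ are $O(\cY)$. The equation also gives
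\begin{equation}\label{nc}
\|\p_3(r,u_3)\|_{9,*}\lesssim\cY .
\end{equation}

First take a word of weight at most $10$ containing $\p_3$. On $(r,u_3)$ it is bounded by $C+\int_0^t\cY$, by \eqref{nc} and integration in time. The other six equations form a symmetric system for the other six unknowns, with no boundary term. Its source contains only tangential derivatives of $(r,u_3)$, and \eqref{nc} bounds our word applied to them by $\cY$.

Next take a tangential word $Z^\gamma$, $|\gamma|\le10$, and use the energy identity for the whole system. The commutator with $\cL$ is bounded by \eqref{nc}. The boundary term is $\int_\Sigma Z^\gamma q\,Z^\gamma\p_t\psi$. Unless $Z^\gamma=\p_t^{10}$, it is $O(\cY^2)$ by \eqref{nc}, after moving a horizontal derivative onto $\psi$ if necessary.

For $Z^\gamma=\p_t^{10}$, the last equation of \eqref{delay} shows that $\p_t^{11}\psi$ is the trace of
\[
h=\mu^{-1}\chi(x_3)\,\p_t^9\Big(g_\tau(t)-\Pi_n\big(q^+(x',|x_3|)-q^-(x',-|x_3|)-\sigma\cH(\psi)\big)(t-\tau)\Big).
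\]
We have $\|\p_th\|_0+\|\p_3h\|_0\lesssim\cY$, hence $\|h\|_0\lesssim1+\int_0^t\cY$. With $q_9=\p_t^9q$,
\[
\mp\int_\Sigma\p_tq_9\,h=\ddt\int_{\Om^\pm}\p_3q_9\,h+\int_{\Om^\pm}(\p_tq_9\,\p_3h-\p_3q_9\,\p_th).
\]
The trace inequality also gives $|\p_t^{11}\psi|_0^2\lesssim\cY\,(1+\int_0^t\cY)$. Altogether
\[
\cY(t)^2\lesssim1+\int_0^t\cY^2+\cY(t)\Big(1+\int_0^t\cY\Big),
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

Let $M_0$ exceed by $2$ the value of $\cE(0)$ for the data with $\mu=0$. Take $R,T,\eta$ from Proposition \ref{p:unif} with $M_0$ in place of $M$. Let $[0,T']\subset[0,T]$ be the largest interval on which the solution of \eqref{delay} exists with $\cE\le R$ and $|\psi|\le2$.

By Lemma \ref{l:tame} and \eqref{nc}, removing the delay changes the equations by $O(\tau)$ in $\|\cdot\|_{8,*}$ and $|\cdot|_{8,*}$. So $(U,\psi)$ solves \eqref{app} on $[0,T']$, with
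\[
\|f\|_{k,*}\le C(R)\|\vartheta(t/\delta)\cR\|_{k,*}+C(\delta,\mu)\tau\quad(k=7,8),\qquad|g|_{8,*}\le C(\delta)\mu+C(\delta,\mu)\tau .
\]
Choose $\delta$, then $\mu$, then $\tau$ small. By \eqref{force} and Proposition \ref{p:layer}, we get $\cE(0)\le M_0$ and $|\psi(0)|\le\frac32$, and the left side of \eqref{small} is as small as we wish. Proposition \ref{p:unif} improves both bounds that define $T'$, so $T'=T$.

We have obtained smooth solutions of \eqref{app} on $[0,T]$ with $\cE\le R$, whose initial values converge to the data, and for which $n\to\infty$ and the left side of \eqref{small} tends to zero.

\section{Well-posedness and incompressible limit}
\subsection{Proof of Theorem \ref{t:main}}
In this section $\cE$ is taken with $\mu=0$. A word of weight at most $8$ and length $4+l$ has at least $2l$ tangential letters. Hence $\cE\le P(E)$.

\emph{Existence.} The approximate solutions are bounded in $L^\infty H^4\cap W^{1,\infty}H^3\cap W^{2,\infty}H^2$, and their interfaces have one more spatial derivative. A subsequence converges strongly enough to pass to the limit in every term. The limit has the given data and solves the evolution equations and boundary conditions. For small $T$, the values of $(\eps^2p,S)$ stay in the set where $\rho$ and $\fa$ were not modified. The identity $D(\np\cdot b)=-d\,\np\cdot b$ gives $\np\cdot b=0$.

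By weak lower semicontinuity, $\cE\le R\le P(E(0))$ for almost every $t$. The equations show that each derivative in $\cE$ is weakly continuous in $t$, so the bound holds for every $t$.

\emph{The bound on $E$.} Every term of $E$ appears in $\cE$, except for those containing $p=q-\frac12|b|^2$. Lemma \ref{l:press} bounds the words in $q$ that contain a spatial letter, and also $\p_t^kq$ for $k=1,2,3$. The remaining terms are $\eps q$ and $\p_t^kq$ for $k\ge4$, and these carry at least the power of $\eps$ that they have in $[r]_{0,0}$. Hence $E\le P(\cE)$. If $\|p\|_0$ is included in $E$, it is bounded by integrating $\p_tp$ in time.

\emph{The regularity of $\psi$.} For $Z^\alpha$ in $(t,x')$ with $|\alpha|\le3+l$, apply \eqref{ell} to \eqref{curv}. Since $\jump{Z^\alpha q}$ has mean zero,
\begin{equation}\label{extra}
\eps^{2l}|Z^\alpha\psi|_{5/2}\le P(\cE)\,\eps^{2l}\big(\|\nabla Z^\alpha q\|_0+|G|_2+|Z^\alpha\psi|_2\big)\le P(E).
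\end{equation}

\emph{Uniqueness.} Let $(U_1,\psi_1)$ and $(U_2,\psi_2)$ be solutions with the same data and bounded energy. Put
\[
\zeta=\psi_2-\psi_1,\qquad z=\chi\zeta,\qquad V=U_2-U_1-z\,\p_3^{\vp_1}U_1 .
\]
The identity $\p_\nu^{\vp_2}-\p_\nu^{\vp_1}=-(\p_\nu^{\vp_2}z)\,\p_3^{\vp_1}$ gives
\[
\p_\nu^{\vp_2}U_2-\p_\nu^{\vp_1}U_1=\p_\nu^{\vp_2}V+z\,\p_\nu^{\vp_2}\p_3^{\vp_1}U_1 .
\]
Subtracting the two systems, we find that $W=\Gamma_2V$ and $\zeta$ solve \eqref{lin} with $\Pi=I$ and $\mu=g=G=0$. The coefficients are
\[
Y=\bar v_1,\qquad m=-\p_3v_1\cdot N_2,\qquad\kappa=\jump{\p_3q_1},
\]
where subscripts label the solutions, and $\sA$ is the average of the Hessian in \eqref{curv} over the segment from $\cn\psi_1$ to $\cn\psi_2$.

The source $F$ is linear in $(V,z)$ and contains no derivatives of them. Since $\eps$ is fixed, we may take $\lambda=C(\|W\|_0+|\zeta|_1)$, and then $\Theta\lesssim\cN$. We have $\cN(0)=0$ and $\lambda(t)\lesssim\int_0^t\cN$. Proposition \ref{p:lin} gives $\cN^2\lesssim\int_0^t\cN^2$, so $\cN=0$.\qed

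\subsection{Proof of Theorem \ref{t:limit}}
Theorem \ref{t:main} bounds $(\psi,v,b,S)$ in $L^\infty(H^{5.5}\times(H^4)^3)$ and its time derivative in $L^\infty(H^4\times(H^3)^3)$, uniformly in $\eps$. Weak compactness and the Aubin--Lions lemma give the stated convergences. After subtracting the same function of $t$ in both phases, $q$ is bounded in $L^\infty H^4$, so a subsequence converges weakly-$*$. Finally $\eps^2p\to0$ in $L^\infty H^4$, and $\np\cdot v\to0$ in $L^\infty H^3$ by Lemma \ref{l:press}. We may therefore pass to the limit in \eqref{sys}.\qed

\appendix
\section{Smoothing in anisotropic Sobolev spaces}\label{a:smooth}
Let $\cB$ be the set of $h\in L^2(\Om^\pm)$ with $\|h(\cdot+se_3)-h\|_{L^2}=o(s^{1/2})$ as $s\to0^+$, the norm being taken where both terms are defined. It contains every $h$ with $h,\p_3h\in L^2$, and it is stable under multiplication by Lipschitz functions. Call $h\in H_*^k$ \emph{$k$-regular} if $k$ is even, or if $k$ is odd and $\p_3^{(k-1)/2}h\in\cB$.

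\begin{lem}\label{l:smooth}
If $h\in H^2_*$, then $Z_1h,Z_2h,Z_3h\in\cB$. There are linear maps $S_\delta:L^2\to C^\infty(\overline{\Om^\pm})$ such that every $k$-regular $h$, $k\le8$, satisfies
\[
\|S_\delta h-h\|_{H^m_*}=o(\delta^{k-m})\quad(m\le k),\qquad\|S_\delta h\|_{H^m_*}=o(\delta^{k-m})\quad(m>k).
\]
If also $\p_3h$ is $(k-1)$-regular, the same bounds hold for $\p_3(S_\delta h-h)$ and $\p_3S_\delta h$, with $k-1$ in place of $k$.
\end{lem}
\begin{proof}
By a partition of unity in $x_3$ we may work in $\{x_3>0\}$, with $Z_3=x_3\p_3$ and $h$ of bounded support. Horizontal translations, dilations $e^{sZ_3}$ and inward shifts $e^{s\p_3}$, $s\ge0$, are strongly continuous on each $H^m_*$.

Put $\Delta_s=e^{s\p_3}-1$. Then $\Delta_sh$ is $O(s)$ in $H_*^{k-2}$ when $k\ge2$, and $o(1)$ in $H_*^k$. For a tangential letter $Z$, integration by parts gives $\|Zh'\|_0^2\lesssim\|h'\|_0\|h'\|_{H^2_*}$. So every word of weight $k-1$ that contains a tangential letter is $o(s^{1/2})$ on $\Delta_sh$. The only other word of that weight is $\p_3^{(k-1)/2}$, which the hypothesis covers. Thus
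\begin{equation}\label{mod}
\|\Delta_sh\|_{H_*^{k-1}}=o(s^{1/2})\qquad(k\ge1).
\end{equation}
The case $k=2$ proves the first claim, since $[\Delta_s,Z_3]=se^{s\p_3}\p_3$.

Take $\theta\in C_c^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,9$. Put
\[
A(X,s)=\int\theta(y)e^{syX}\,dy,\qquad S_\delta=A(Z_1,\delta)A(Z_2,\delta)A(Z_3,\delta)A(\p_3,\delta^2).
\]
Let $m\le k$. For $X=Z_1,Z_2,Z_3$ we have $X^{k-m}h\in H_*^m$, so Taylor's formula gives $\|(A(X,\delta)-1)h\|_{H_*^m}=o(\delta^{k-m})$. With $\ell=\lfloor(k-m)/2\rfloor$ it also gives
\[
\|(A(\p_3,\delta^2)-1)h\|_{H_*^m}\lesssim\delta^{2\ell}\sup_{s\le\delta^2}\|\Delta_s\p_3^\ell h\|_{H_*^m}=o(\delta^{k-m}),
\]
using \eqref{mod} when $k-m$ is odd. Telescoping proves the first bound.

For the second, consider $Z^\beta\p_3^\ell S_\delta h$ with $|\beta|+2\ell>k$. Moving $\p_3^\ell$ past $A(Z_3,\delta)$ replaces $Z_3$ by $Z_3+\ell$. A derivative may be moved onto its own kernel, at the cost $\delta^{-1}$ for a tangential letter and $\delta^{-2}$ for $\p_3$. The differentiated kernel has mean zero.
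\begin{itemize}
\item If $2\ell\le k$, then $\p_3^\ell A(\p_3,\delta^2)h$ converges in $H_*^{k-2\ell}$. Leave $k-2\ell$ tangential letters on it and move the others onto the kernels. Strong continuity gives $o(\delta^{k-2\ell-|\beta|})$.
\item If $2\ell>k$, leave $\lfloor k/2\rfloor$ letters $\p_3$ on $h$ and move all other letters onto the kernels. Strong continuity, or \eqref{mod} for odd $k$, gives the same bound.
\end{itemize}
The last claim follows because $\p_3S_\delta=S_\delta'\p_3$, where $S'_\delta$ is defined with $Z_3+1$ in place of $Z_3$, and the same proof applies to $S_\delta'$.
\end{proof}

\section{Construction of the initial layer}\label{a:layer}
We prove Proposition \ref{p:layer}. In this appendix $W$ and $\psi$ denote the Taylor coefficients of the data,
\[
W_k=\p_t^kW(0)\in H_*^{8-k},\qquad\psi_k=\p_t^k\psi(0)\in H^{9-k}\qquad(k\le8).
\]
They satisfy \eqref{Wform} differentiated up to seven times in $t$. The argument for \eqref{extra} uses only these relations and \eqref{comp}, so $\psi_k\in H^{9.5-k}$ for $k\le7$.

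\subsection{Regularity of the Taylor coefficients}
When $\dv\fb=0$, the induction equation is $\p_t\fb=\nabla\times(w\times\fb)$. By \eqref{comp} and induction on $k$, it follows that $\dv\fb_k=0$, and that the third component of $\fb_k$ vanishes on the boundary, for $k\le7$. Put $W^\natural=(r,u_3,\fb_3)$. Then \eqref{Wform} and $\dv\fb=0$ give $\|\p_3W^\natural\|_{7,*}<\infty$.

We claim that $W_k$ is $(8-k)$-regular and $\p_3W_k^\natural$ is $(7-k)$-regular, for $k\le7$. This amounts to
\[
\p_t\p^\alpha W\in\cB,\qquad\p_3\p^\alpha W^\natural\in\cB\qquad\text{for }\p^\alpha=\p_t^{2\ell}\p_3^{3-\ell},\quad0\le\ell\le3 .
\]
Apply $\p^\alpha$ to \eqref{Wform}. The commutators and $\p^\alpha\cF$ have a $\p_3$-derivative in $L^2$, as in Lemma \ref{l:comm}, so they lie in $\cB$. Since $\p^\alpha W\in H_*^2$, its spatial tangential derivatives lie in $\cB$ by Lemma \ref{l:smooth}. Their coefficients, including $\cA^3/\omega$, are Lipschitz. Hence
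\[
\cA^0\p_t\p^\alpha W+\eps^{-1}\big(\p_3\p^\alpha u_3,\ \p_3\p^\alpha r\,e_3,\ 0,\ 0\big)\in\cB .
\]
We know that $\p_t\p^\alpha(r,u_3)\in\cB$, since its $\p_3$-derivative is in $L^2$. The six rows without $\p_3$ then give $\p_t\p^\alpha W\in\cB$, because the corresponding block of $\cA^0$ is positive definite. The other two rows give $\p_3\p^\alpha(r,u_3)\in\cB$. Finally $\p_3\p^\alpha\fb_3=-\p_a\p^\alpha\fb_a\in\cB$. This proves the claim.

\subsection{Smoothing and boundary correction}
Choose $W_8^\delta\in C_c^\infty(\Om^\pm)$ converging to $W_8$ in $L^2$ so slowly that $\|W_8^\delta\|_{11}=o(\delta^{-1/2})$. With $n=1/\delta$, put
\[
\tW=\sum_{k\le7}\frac{t^k}{k!}S_\delta W_k+\frac{t^8}{8!}W_8^\delta,\qquad
\tpsi=\sum_{k\le7}\frac{t^k}{k!}\Pi_n\psi_k+\frac{t^8}{8!}\Pi_{\sqrt n}\,\psi_8 .
\]
By Lemma \ref{l:smooth}, $\|\tW\|_{8,*}$ is bounded for $|t|\le\delta$, and
\begin{equation}\label{rates}
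\begin{aligned}
\|\tW-W\|_{k,*}+\|\p_3(\tW-W)^\natural\|_{k-1,*}&=o(\delta^{8-k})&&(t=0,\ k\le8),\\
\|\tW\|_{k,*}+\|\p_3\tW^\natural\|_{k-1,*}&=o(\delta^{8-k})&&(|t|\le\delta,\ k=9,10),
\end{aligned}
\end{equation}
where the second term is omitted for $k=0$. Fourier series show that $|\tpsi|_{9,*}$ is bounded, and that
\begin{equation}\label{prates}
\begin{gathered}
|Z^\gamma(\tpsi-\psi)(0)|_0=o(\delta^{9.5-|\gamma|})\quad(|\gamma|\le9,\ \gamma_0\le7),\\
|\Pi_{\sqrt n}\,\psi_8-\psi_8|_s=o(\delta^{(1-s)/2})\quad(s=0,1),\qquad|\tpsi|_{k,*}=o(\delta^{9.5-k})\quad(|t|\le\delta,\ k=10,11).
\end{gathered}
\end{equation}

Let $e$ be any of the boundary defects $\tilde u_3-\p_t\tilde\vp$, $\tilde\fb_3$ and $\jump{\tilde q}-\sigma\cH(\tpsi)$. We claim that
\begin{equation}\label{defect}
|e|_{k,*}=o(\delta^{7.5-k})\qquad(|t|\le\delta,\ k\le9).
\end{equation}
We use the trace inequality $|h|_0^2\lesssim\|h\|_0(\|h\|_0+\|\p_3h\|_0)$ for $W^\natural$, and \eqref{PI} for $\cH$. For $k=8,9$, the claim follows from \eqref{rates} and \eqref{prates}, term by term. For $k\le7$ and $t=0$ it follows from the same estimates, because the defects of the data vanish to order $7$. It extends to $|t|\le\delta$ by downward induction on $k$, using
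\begin{equation}\label{taylor}
|e(t)|_{k,*}\lesssim|e(0)|_{k,*}+\delta\sup_t|e|_{k+1,*}.
\end{equation}

For each defect, subtract $\vartheta(\operatorname{dist}/\delta)\,e$ from $\tilde u_3$, $\tilde\fb_3$ or $\tilde q^+$ respectively, where $\operatorname{dist}$ is the distance to the boundary component concerned. All boundary conditions now hold exactly. The cutoff has $L^2$ norm $O(\delta^{1/2})$, each $\p_3$ costs $\delta^{-1}$, and $Z_3$ costs nothing. By \eqref{defect}, the corrected $\tW$ is still bounded in $\|\cdot\|_{8,*}$ and satisfies \eqref{rates} for $k\le9$. This proves the first two assertions of the proposition.

\subsection{The residual}
Let $\Phi=(\nabla\vp,\p_t\vp,\p_\nu\nabla\vp)$ collect the derivatives of $\vp$ that occur in \eqref{Wform}. At $t=0$, subtract \eqref{Wform} for the data from the definition of $\cR$. Both $\cA^3(W)$ and $\cA^3(\tW)$ vanish on the boundary, so \eqref{PI} gives, for $k\le7$,
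\[
\|\cR(0)\|_{k,*}\lesssim\|\tW-W\|_{k+1,*}+\|\p_3(\tW-W)^\natural\|_{k,*}+\|\widetilde\Phi-\Phi\|_{k,*}=o(\delta^{7-k}).
\]
In the same way, for $|t|\le\delta$,
\[
\|\cR\|_{8,*}\lesssim1+\|\tW\|_{9,*}+\|\p_3\tW^\natural\|_{8,*}+|\tpsi|_{10,*}=o(\delta^{-1}).
\]
The interior version of \eqref{taylor} now gives $\|\cR\|_{k,*}=o(\delta^{7-k})$ for all $k\le8$ and $|t|\le\delta$.\qed

\end{document}
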